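\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lem*}{Lemma}
\newtheorem*{kor*}{Corollary}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Th}{\Theta}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
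\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Twistor spaces and harmonic curvature]{Existence of twistor
spaces and the harmonic curvature of parabolic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ and $P$ be parabolic subgroups of a semisimple Lie group $G$
whose intersection is parabolic. A parabolic geometry of type $(G,R)$
has a twistor space for $P$ if a certain distribution on its
correspondence space is integrable. For regular normal geometries we
characterize this integrability by the harmonic curvature.

If $R\subset P$, it is equivalent to a linear condition, for every
semisimple $G$. If the Lie algebra of $G$ is simple and $R$ and $P$
are arbitrary, it is equivalent to the same linear condition together
with an explicit quadratic condition on the harmonic torsion.

Examples show that the quadratic condition is needed, that there is in
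general no pointwise criterion in the remaining cases, and that
regularity can be dropped neither from these results nor from the
known characterization of correspondence spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Twistor theory studies a geometric structure through a space of
distinguished submanifolds. As one knows from conformal geometry in
dimension four, this space exists only if a certain part of the
curvature vanishes. The purpose of this paper is to identify that part
for parabolic geometries.

The framework is due to A.~\v Cap, see \cite{Cap}. Let $R$ and $P$ be
parabolic subgroups of a semisimple Lie group $G$ such that
$Q=R\cap P$ is parabolic. A parabolic geometry of type $(G,R)$ on $M$
lifts to a geometry of type $(G,Q)$ on the correspondence space
$\cC M$, and $P$ determines a distribution $E$ on $\cC M$. If $E$ is
integrable, its local leaf spaces are the twistor spaces. In the
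\emph{nested case} $R\subset P$ we have $\cC M=M$, while the classical
twistor correspondences come from pairs which are not nested. There
are two basic questions: whether the twistor space exists, and whether
the geometry descends to it. For regular normal geometries one wants
the answers in terms of the harmonic curvature $\ka_H$, which, unlike
the full Cartan curvature, can be read off the underlying structure.

The main theorem of \cite{Cap}, Theorem 3.3, treats the nested case.
It answers the second question in this way: the geometry descends if
and only if $\ka_H$ vanishes upon insertion of one vector from $E$.
Its answer to the first question, however, involves the full torsion
of the Cartan connection. That $\ka_H$ should govern the first
question, too, is suggested in \cite[2.7]{Cap} and in the introduction
of \cite{CGW}. This has been verified for many individual structures,
see \cite[Section 4]{Cap}, and see \cite{AG,BE} for integrability
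conditions of almost Grassmannian structures. The closest general
result known to us is due to \v Cap and Sou\v cek. In
\cite[Proposition 4.18]{CSo} they give sufficient conditions on
$\ka_H$ for the vanishing of the relative curvature, which implies
integrability of $E$. We shall see that integrability is strictly
weaker than this vanishing, so such conditions cannot be necessary.

We obtain necessary and sufficient conditions. In the nested case, and
for every semisimple $G$, we prove in Theorem \ref{3.3} that $E$ is
integrable if and only if $\ka_H$ vanishes upon insertion of two
vectors from $E$. One would like the same statement for all pairs
$(R,P)$, but it is false. There is a second obstruction, which is
quadratic in the harmonic torsion. Theorem \ref{3.4} shows that for
simple Lie algebras, real or complex, and for all pairs $(R,P)$, there
are no others.

The paper is organized as follows. In section \ref{2} we derive the
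two obstructions from the Bianchi identity. The idea of recovering the
curvature from its harmonic part comes from \cite{CD}, and its use for
restricting the values of the curvature comes from \cite[3.2]{Cap} and
\cite{CSo}. Those arguments need a module of curvature tensors which
is stable under the quadratic term of the Bianchi identity. The module
which describes integrability need not have this property. We use
instead that all weights of the curvature lie in the semigroup
generated by the harmonic weights and the positive roots. In section
\ref{3} we construct linear functionals which separate this semigroup
from the weights of the possible further obstructions. Here we rely on
Kostant's theorem \cite{Kostant}, in the explicit form used by
Yamaguchi \cite{Yamaguchi} and by Kruglikov and The \cite{KT}.

Section \ref{4} shows that the results are sharp. The quadratic
obstruction is nonzero for an explicit almost Grassmannian
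structure. If the Lie algebra is not simple and the pair is not
nested, then in general no condition on the values of $\ka_H$
characterizes integrability. Finally, there is a normal, non--regular
geometry with $\ka_H=0$ which is not a correspondence space, so
regularity cannot be removed from the theorem of \cite{Cap}.

\section{Twistor spaces and the weights of the curvature}\label{2}

We refer to \cite{book} for the general theory of parabolic
geometries. We work in the smooth category. The proofs apply to
holomorphic geometries as well, with the complexification omitted.

\subsection{The setting}\label{2.1}
Let $G$ be a Lie group with real semisimple Lie algebra $\fg$, and let
$R,P\subset G$ be parabolic subgroups such that $Q=R\cap P$ is
parabolic. As in \cite{Cap}, we assume throughout that neither $\fr$
nor $\fp$ contains a simple ideal of $\fg$. We denote the gradings
associated to $\fr$ and $\fp$ by
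$$
\fg=\textstyle\bigoplus_i\fg_i=\fg_-\oplus\fg_0\oplus\fg_+,\qquad
\fg=\fp_-\oplus\fp_0\oplus\fp_+ .
$$
Whenever we speak about roots or weights, all spaces are tacitly
complexified. We choose the gradings in such a way that both are
standard for one Cartan subalgebra and one Borel subalgebra
$\fb\subset\fr\cap\fp$. They are then given by sets $\Si_R$ and
$\Si_P$ of nodes of the Dynkin diagram, each of which meets the
diagram of every simple ideal. We write $\al_i$ for the simple roots,
$\si_i$ for the simple reflections and $e_\al$ for root vectors. The
\emph{degree} of a weight $\sum a_i\al_i$ is
$\sum_{i\in\Si_R}a_i$. Put $\fn=\fp\cap\fg_-=\fp_0\cap\fg_-$.

Put $\LL^n=L(\La^n(\fg/\fr),\fg)$. We view its elements as maps on
$\fg$ which vanish if one entry lies in $\fr$, or as maps on
$\fg_-$. Let $(\cG\to M,\om)$ be a parabolic geometry of type $(G,R)$
and write $\tilde X=\om^{-1}(X)$ for $X\in\fg$. The curvature function
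$\ka:\cG\to\LL^2$ is $R$--equivariant and given by
$\ka(X,Y)=[X,Y]-\om([\tilde X,\tilde Y])$. The form $\om$ is also a
Cartan connection of type $(G,Q)$ over the correspondence space
$\cC M=\cG/Q$, and we consider the distribution
$E=\cG\times_Q\fp/(\fr\cap\fp)$ on $\cC M$. Define
$$
\F=\{\ph\in\LL^2:\ph(\fp,\fp)\subset\fp\},\qquad
\F_0=\{\ph\in\LL^2:\ph(\fp,\fp)=0\}.
$$
Both are $\fb$--submodules. By \cite[Propositions 2.4 and 2.5]{Cap},
\emph{$E$ is integrable if and only if $\ka$ has values in $\F$}. Note
that $\F$ is the kernel in $\LL^2$ of the natural map
$$
\pi:\LL^n\to L(\La^n\fn,\fg/\fp).
$$

\subsection{Harmonic components}\label{2.2}
Let $B$ be the Killing form. We identify
$Z_1\wedge\dots\wedge Z_n\otimes A\in\La^n\fg_+\otimes\fg$ with the
map $(X_1,\dots,X_n)\mapsto\det(B(Z_i,X_j))A$ in $\LL^n$. Let
$\partial$ be the Lie algebra cohomology differential of $\fg_-$, and
let $\partial^*$ be the $R$--equivariant map which sends the above
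element to
$$
\sum_i(-1)^iZ_1\wedge\cdots\widehat{Z_i}\cdots\wedge Z_n\otimes[Z_i,A]
+\sum_{i<j}(-1)^{i+j}[Z_i,Z_j]\wedge Z_1\wedge
\cdots\widehat{Z_i}\cdots\widehat{Z_j}\cdots\wedge Z_n\otimes A .
$$
Put $\square=\partial\partial^*+\partial^*\partial$. We use the
following results of Kostant, see \cite{Kostant} and
\cite[Section 3.3]{book}.

First, $\LL^n=\im\partial^*\oplus\ker\square\oplus\im\partial$ as a
$\fg_0$--module, and $\square$ acts by a scalar on each isotypical
component. (The scalar also depends on the eigenvalue of the Casimir
element on the coefficients, but this is $1$ on each simple ideal.)

Second, $\ker\square\subset\LL^2$ is multiplicity free. Its
irreducible components, which we call \emph{harmonic components}, are
labelled by triples $(j,k,\fa)$. Here $\fa$ is a simple ideal with
highest root $\la_\fa$, $j\in\Si_R$, and $k\ne j$ is a node which lies
in $\Si_R$ or is adjacent to $j$. We always write
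$c=-\langle\al_k,\al_j^\vee\rangle\geq0$, so
$\si_j\al_k=\al_k+c\al_j$. If $c=0$, the order of $j$ and $k$ is
irrelevant. The component has the lowest weight vector and the lowest
weight
\begin{equation}\label{lw}
e_{\al_j}\wedge e_{\si_j\al_k}\otimes e_{-\si_j\si_k\la_\fa},\qquad
\mu=\al_j+\si_j\al_k-\si_j\si_k\la_\fa .
\end{equation}

The geometry is \emph{normal} if $\partial^*\ka=0$, and \emph{regular}
if $\ka$ has values in the sum of the weight spaces of positive
degree. We write $\ka_h$ for the part of degree $h$. For a normal
geometry, the \emph{harmonic curvature} $\ka_H$ is the component of
$\ka$ in $\ker\square$. In the rest of sections \ref{2} and \ref{3},
all geometries are regular and normal.

\subsection{}\label{2.3}
Let $\K\subset\LL^2$ be the complex span of all values of $\ka$. By
equivariancy it is an $\fr$--submodule, so it is a sum of weight
spaces, and we write $\K_h$ for its part of degree $h$. By \ref{2.2}
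we have $\K=\K_H\oplus\square\K$, where $\K_H=\K\cap\ker\square$ is
the span of the values of $\ka_H$. The space $\K_H$ is a sum of
harmonic components, and we say that these components \emph{occur}.

For $\ph,\psi\in\LL^2$ let $\ph\diamond\psi\in\LL^3$ be the cyclic sum
of $\ph(\psi(X,Y),W)$. Let $\{X_m\}$ and $\{Z_m\}$ be dual homogeneous
bases of $\fg_-$ and $\fg_+$. The Jacobi identity for the vector
fields $\tilde X$ is the Bianchi identity
\begin{equation}\label{bianchi}
\partial\ka=-\textstyle\sum_mZ_m\wedge(\tilde X_m\ka)-\ka\diamond\ka ,
\end{equation}
compare with \cite[1.5.9]{book}. The derivatives $\tilde X_m\ka$ have
values in $\K\subset\ker\partial^*$. Since
$\partial^*(Z\wedge\ph)=-Z\cdot\ph-Z\wedge\partial^*\ph$, we get
\begin{equation}\label{box}
\square\ka=\textstyle\sum_mZ_m\cdot(\tilde X_m\ka)
-\partial^*(\ka\diamond\ka).
\end{equation}

\begin{lem*}
We have $\K_1\subset\K_H$. Every weight of $\K$ has the form
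$\mu_1+\dots+\mu_n+\beta$, where $n\geq1$, the $\mu_i$ are lowest
weights of occurring components, and $\beta$ is a possibly empty sum
of positive roots.
\end{lem*}
\begin{proof}
The weights of $\K_H$ have this form with $n=1$. By \eqref{box}, a
weight $\nu$ of $\square\K$ is either the sum of a root of $\fg_+$ and
a weight of $\K$, or the sum of two weights of $\K$. All weights of
$\K$ have positive degree. Hence $\deg\nu\geq2$, and the weights of
$\K$ in these sums have smaller degree than $\nu$. The result follows
by induction on the degree.
\end{proof}

\subsection{The linear condition}\label{2.4}
The first condition we consider is
\begin{equation}\tag{L}
\ka_H(u)(X,Y)=0\quad\text{for all $u\in\cG$ and $X,Y\in\fp$.}
\end{equation}

\subsection*{Definition}
A harmonic component $(j,k,\fa)$, or its lowest weight $\mu$, is
\emph{admissible} if $\deg\mu>0$ and at least one of $j$ and $k$ lies
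in $\Si_P$.

\begin{prop*}
The following are equivalent: {\rm(L)} holds; $\ka_H$ has values in
$\F$; all occurring components are admissible. These conditions hold
if $E$ is integrable.
\end{prop*}
\begin{proof}
A harmonic component is generated under $\fb\cap\fg_0$ by the vector
\eqref{lw}. So it lies in $\F$ or $\F_0$ if and only if this vector
does. If $j$ or $k$ lies in $\Si_P$, then $e_{\al_j}$ or
$e_{\si_j\al_k}$ lies in $\fp_+=\fp^\perp$, so the vector is in
$\F_0$. Otherwise $e_{-\al_j}$ and $e_{-\si_j\al_k}$ lie in $\fp$ and
are mapped to a nonzero multiple of $e_{-\si_j\si_k\la_\fa}$. The root
$\si_j\si_k\la_\fa$ then has the same coefficients as $\la_\fa$ at the
nodes of $\Si_P$, so it is a root of $\fp_+$, and the vector is not in
$\F$. This proves the equivalence. If $E$ is integrable, then
$\K_H\subset\K\subset\F$.
\end{proof}

\subsection{The quadratic condition}\label{2.5}
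Let $\tau=\ka_1$. By Lemma \ref{2.3} this is the part of degree one of
$\ka_H$. For $X\in\fg_{-1}$, the map $\tau_X=\tau(X,\ )$ is an
endomorphism of $\fg_-$ which preserves the grading. With the trace
taken over $\fg_-$, the second condition is
\begin{equation}\tag{Q}
\tr\big(\ad(A)\circ[\tau_X,\tau_Y]\big)=0\quad\text{on $\cG$, for all
$X,Y\in\fp\cap\fg_{-1}$ and $A\in\fp_+\cap\fg_0$.}
\end{equation}
If $R\subset P$, then $\fp_+\cap\fg_0=0$ and (Q) is void.

We need two elementary formulae. Since $[\fg_+,\fg_+]$ is orthogonal
to $\fg_{-1}$, we have
\begin{equation}\label{codiff}
(\partial^*\chi)(Y_1,\dots,Y_n)
=-\textstyle\sum_m[Z_m,\chi(X_m,Y_1,\dots,Y_n)]
\end{equation}
for $\chi\in\LL^{n+1}$ and $Y_i\in\fg_{-1}$. For $A\in\fg_0$ and an
endomorphism $S$ of $\fg_-$, invariance of $B$ gives
\begin{equation}\label{trace}
B\big(A,\textstyle\sum_m[Z_m,SX_m]\big)=-\tr(\ad(A)\circ S).
\end{equation}

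\begin{prop*}
(1) If $E$ is integrable, then {\rm(L)} and {\rm(Q)} hold.

\noindent
(2) If $\fn\subset\fg_{-1}$, then {\rm(L)} and {\rm(Q)} imply that $E$
is integrable.
\end{prop*}
\begin{proof}
By Proposition \ref{2.4} we may assume (L) in both parts. Then
$\K_1\subset\F_0$ and hence $\fg_1\cdot\K_1\subset\F_0$. So the part
of degree two of \eqref{box} shows that $\square\ka_2$ is congruent to
$-\partial^*(\tau\diamond\tau)$ modulo $\F_0$. Let
$X,Y\in\fp\cap\fg_{-1}$. Since $\tau(X,Y)=0$, we get
$$
(\tau\diamond\tau)(W,X,Y)=\tau(\tau(W,X),Y)+\tau(\tau(Y,W),X)
=-[\tau_X,\tau_Y]W
$$
for $W\in\fg_-$. Now \eqref{codiff} and \eqref{trace} give
$$
B\big(A,(\square\ka_2)(X,Y)\big)=\tr\big(\ad(A)\circ[\tau_X,\tau_Y]\big)
\qquad\text{for $A\in\fg_0$.}
$$
The element $(\square\ka_2)(X,Y)$ lies in $\fg_0$, so it belongs to
$\fp=\fp_+^\perp$ if and only if it is orthogonal to
$\fp_+\cap\fg_0$. Thus (Q) says that $(\square\ka_2)(X,Y)\in\fp$ for
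all $X,Y\in\fp\cap\fg_{-1}$.

If $E$ is integrable, then $\square\K_2\subset\K\subset\F$, which
proves (1). If $\fn\subset\fg_{-1}$, then (Q) says that
$\square\K_2\subset\F$, so $\K_1\oplus\K_2\subset\F$. Elements of
degree at least three map $\La^2\fn$ to $\fg_+\subset\fp$, so they lie
in $\F$ automatically. This proves (2).
\end{proof}

\section{Sufficiency of the harmonic conditions}\label{3}

If $\fn$ is not contained in $\fg_{-1}$, then $L(\La^2\fn,\fg/\fp)$
has weights of higher degree, and there could be further obstructions
to integrability. We shall exclude them using Lemma \ref{2.3}.

\subsection{Deep components}\label{3.1}
For a node $i$ of a simple ideal $\fa$, let $m_i$ be the coefficient
of $\al_i$ in $\la_\fa$, and put
$n_i=\langle\la_\fa,\al_i^\vee\rangle$. We use the numbering and the
tables of \cite{Bourbaki}. In rank $\ell\geq3$, we have $n_i>0$ only
for the two end nodes of $A_\ell$, where $n_i=m_i=1$, for the node $1$
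of $C_\ell$, where $n_i=m_i=2$, and for one long node in each other
type, where $n_i=1$ and $m_i=2$. In particular $n_i\leq m_i$. Short
simple roots have $m_i\geq2$.

The weight $\mu=\sum a_i\al_i$ in \eqref{lw} is given as follows. If
neither $j$ nor $k$ belongs to $\fa$, then
$\mu=(1+c)\al_j+\al_k-\la_\fa$. If exactly one does, then $c=0$, we
may call this node $k$, and $\mu=\al_j+(n_k+1)\al_k-\la_\fa$. If both
do, then we write $\mu=\mu_{jk}$, and
\begin{equation}\label{coeff}
a_j=n_j+1+c(n_k+1)-m_j,\qquad a_k=n_k+1-m_k,\qquad a_i=-m_i
\end{equation}
for the other nodes $i$ of $\fa$.

Remove $\Si_P$ from the Dynkin diagram, and let $\Th$ be a connected
component of the rest. Let $\theta=\sum_{i\in\Th}m^\Th_i\al_i$ be the
highest root of the corresponding root subsystem. We call $\Th$
\emph{deep} if $\deg\theta\geq2$. Thus $\fn\subset\fg_{-1}$ if and
only if there is no deep component.

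For a deep component $\Th$, we put $I=\Th\cap\Si_R$ and denote by
$\fs$ the simple ideal containing $\Th$. Then
$\sum_{i\in I}m_i\geq\sum_{i\in I}m_i^\Th\geq2$. So if $I=\{i\}$ then
$m_i^\Th\geq2$, and if $\Th$ is of type $A$ then $I$ has at least two
elements. Since $\Th$ has at least two nodes and $\fs$ has a node in
$\Si_P$, the rank $\ell$ of $\fs$ is at least three.

\begin{lem*}
Let $\Th$ be a deep component.

\noindent
(1) If $i\in\Th$ and $n_i>0$, then $m_i^\Th=1$.

\noindent
(2) Suppose that $j\in\Th$ is adjacent to $k\notin\Th$ and that
$m^\Th_j\geq2$. Then either $\fs$ is of type $C_\ell$,
$\Th=\{j,\dots,\ell\}$ and $k=j-1$, or $\fs$ is of type $F_4$ and
$(j,k)=(3,4)$. In both cases $c=1$.

\noindent
(3) Up to automorphisms of the diagram of $\fs$, the weights
$\mu_{jk}$ whose positive coefficients have sum at least two are the
following.
$$
\begin{array}{|l|l|}
\hline
A_\ell&\mu_{12}=(2,0,-1,\dots,-1),\quad\mu_{21}=(1,2,-1,\dots,-1),\\
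&\mu_{1\ell}=(1,-1,\dots,-1,1)\\
\hline
B_\ell&\mu_{12}=(2,0,-2,\dots,-2),\quad\text{and for $\ell=3$ also }
\mu_{32}=(-1,0,3)\\
\hline
C_\ell&\mu_{12}=(2,-1,-2,\dots,-2,-1),\quad\mu_{21}=(1,2,-2,\dots,-2,-1)\\
\hline
D_\ell&\mu_{12}=(2,0,-2,\dots,-2,-1,-1)\\
\hline
\end{array}
$$
\end{lem*}
\begin{proof}
(1) Since $\theta\neq\la_\fs$, we have
$\langle\theta,\la_\fs^\vee\rangle\leq1$. All simple roots pair
non--negatively with $\la_\fs^\vee$, and $\al_i$ pairs positively.

\noindent
(2) We have $\langle\theta,\al_k^\vee\rangle\leq-2$, so $\al_k$ is
shorter than $\theta$ and $\fs$ is not simply laced. As $\Th$ is not
of type $A$, it contains the double bond. The listed cases are the
only ones with a short node outside of $\Th$.

\noindent
(3) By \eqref{coeff}, $a_k\leq1$ with equality if and only if
$n_k=m_k$. For $c=0$ the same holds for $a_j$, which leads to
$\mu_{1\ell}$. For $c>0$, the case $a_k=1$ leads to $\mu_{21}$.
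Otherwise we need $a_j\geq2$. Since $\al_k+c\al_j$ is a root, we have
$m_j\geq c$, so $n_j>0$ or $n_k>0$. In the first case $n_k=0$, $c=1$
and $a_j=n_j+2-m_j$, which leads to $\mu_{12}$ in types $A$ and
$C$. In the second case $n_k=1$, $n_j=0$ and $a_j=1+2c-m_j$. This
leads to $\mu_{12}$ in types $B$ and $D$, and to $\mu_{32}$ in type
$B_3$.
\end{proof}

\subsection{}\label{3.2}
A deep component leaves very few admissible weights.

\begin{lem*}
Let $\Th$ be a deep component, and let $(j,k,\fs)$ be an admissible
harmonic component with values in the ideal $\fs$ containing $\Th$.

\noindent
(1) If both $j$ and $k$ belong to $\fs$, then $\mu_{jk}$ is one of the
weights in Lemma \ref{3.1}(3).

\noindent
(2) If exactly one of them belongs to $\fs$, then every node of $\fs$
in $\Si_R$ lies in $\Th$.
\end{lem*}
\begin{proof}
(1) Suppose not. Since the degree is positive, the positive
coefficients have sum one, and no coefficient at a node of $\Si_R$ is
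negative. Hence $I\subset\{j,k\}$. One of $j$ and $k$ lies in $\Si_P$,
so $I=\{i\}$ with $m_i\geq m_i^\Th\geq2$, and $n_i=0$ by Lemma
\ref{3.1}(1). If $i=k$ or $c=0$, then $a_i=1-m_i<0$, which is
impossible. So $i=j$ is adjacent to $k\in\Si_P$, and Lemma
\ref{3.1}(2) applies. In type $F_4$ we get $a_j=-2$. In type $C_\ell$
we get $(a_j,a_k)=(n_k,n_k-1)$ with $n_k\in\{0,2\}$, so the positive
coefficients have sum $0$ or $3$. Both are contradictions.

\noindent
(2) Let $k$ be the node in $\fs$. Since $c=0$, both $j$ and $k$ lie in
$\Si_R$. Positivity of the degree reads as
$$
\textstyle\sum_i m_i\leq n_k+1-m_k\leq1,
$$
where $i$ runs through the nodes of $\fs$ in $\Si_R\setminus\{k\}$. In
particular, these nodes contribute at most one to $\deg\theta$, so
$k\in\Th$. If $n_k=0$, the inequality gives $m_k=1$. If $n_k>0$, then
$m_k^\Th=1$ by Lemma \ref{3.1}(1). So $k$ contributes exactly one to
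$\deg\theta$. Therefore the sum has exactly one term, and the
corresponding node lies in $\Th$.
\end{proof}

\subsection{Nested parabolics}\label{3.3}
We can now prove the first main result. Here $\cC M=M$, and $E\subset
TM$ is the distribution corresponding to $\fp/\fr$.

\begin{thm*}
Let $\fg$ be semisimple and let $R\subset P$. For a regular normal
parabolic geometry of type $(G,R)$, the distribution $E$ is integrable
if and only if $\ka_H(u)(X,Y)=0$ for all $u\in\cG$ and $X,Y\in\fp$.
\end{thm*}
\begin{proof}
Necessity is Proposition \ref{2.4}. Assume (L), and suppose that
$\pi(\K)\neq0$. Let $h$ be minimal with $\pi(\K_h)\neq0$. Since
$\K_1\subset\K_H\subset\F$, we have $h\geq2$.

\smallskip\noindent
\emph{Step 1. There is a deep component $\Th$ and a weight
$\nu=\beta-\gamma$ of $\K$, such that $\beta$ is a combination of the
$\al_i$ with $i\in\Th$ and $\gamma$ is a root of $\fp_+$.}

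The part of degree $h$ of the right hand side of \eqref{bianchi} only
involves the $\ka_{h'}$ with $h'<h$ and their derivatives. These map
$\fp\times\fp$ to $\fp$, so this part is annihilated by $\pi$. Since
$\pi$ is a map of complexes, $\pi(\K_h)$ consists of cocycles of $\fn$
with values in $\fg/\fp$. It is a $\fg_0$--module, because
$\fg_0\subset\fp$. Let $\nu$ be the lowest weight of an irreducible
submodule. This is a weight of $\K$ of degree $h$.

If the submodule consists of coboundaries, then $\nu$ is a weight of
$L(\fn,\fg/\fp)$. Thus $\nu=\al-\gamma$ for a positive root $\al$ of
$\fp_0$ and a root $\gamma$ of $\fp_+$. Otherwise the submodule embeds
into $H^2(\fn,\fg/\fp)$. We apply Kostant's theorem to the reductive
algebra $\fp_0$, its parabolic subalgebra $\fp_0\cap\fr$, and the
completely reducible module $\fg/\fp$. It gives
$\nu=\al_j+\si_j\al_k-\gamma$, with $j,k\notin\Si_P$ and $\gamma$ a
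root of $\fp_+$. As $\fp_+\subset\fg_+$, we have $\deg\gamma\geq1$. So
$\deg\al\geq3$ in the first case. In the second case
$\deg\si_j\al_k\geq2$, which forces $j$ and $k$ to be adjacent. In
both cases the claim follows.

\smallskip\noindent
\emph{Step 2.} Let $\fs$ be the ideal containing $\Th$, and write
$d_\fa=\deg\la_\fa$. Put $t=2$ if $d_\fs\leq4$, and $t=3$
otherwise. Define a linear functional $f$ on weights by
$$
f(\al_i)=\begin{cases}
0&\text{if $i\notin\Si_R$ or $i\in\Th$,}\\
t&\text{if $i\in\Si_R\setminus\Th$ belongs to $\fs$,}\\
1&\text{if $i\in\Si_R$ does not belong to $\fs$.}
\end{cases}
$$
Since $\Si_P\subset\Si_R\setminus\Th$, we have
$f(\nu)=-f(\gamma)<0$. We show that $f(\mu)\geq0$ for each admissible
component $(j,k,\fa)$. By Lemma \ref{2.3} and Proposition \ref{2.4},
this is a contradiction. Note that if one of $j$ and $k$ lies in
$\Th$, then the other lies in $\Si_P$.

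\emph{Case $\fa\neq\fs$.} The coefficients of $\mu$ at the nodes of
$\fs$ are $1+c$ at $j$ and $1$ at $k$, as far as these belong to
$\fs$, and zero elsewhere. So $f(\mu)\geq\deg\mu-1\geq0$, unless
$j\in\Th$ and $c>0$. In that case $k\in\Si_P$, $f(\mu)=t-d_\fa$ and
$0<\deg\mu=2+c-d_\fa$, so $f(\mu)\geq t-1-c$. This suffices if $c=1$.
Otherwise $c=2$, and $\Th$ lies on the short side of the double bond
between $j$ and $k$. Then $\Th$ is of type $A$, so $I$ contains two
short nodes. Together with $k\in\Si_R$ this gives $d_\fs\geq5$, so
$t=3$.

\emph{Case $\fa=\fs$, with neither $j$ nor $k$ in $\fs$.} Put
$e=\deg(\al_j+\si_j\al_k)\leq 2+c\leq5$. Positivity of the degree
means $d_\fs<e$, so $t=2$. Since $\sum_{i\in I}m_i\geq2$, we get
$f(\mu)\geq e-2(d_\fs-2)\geq5-d_\fs>0$.

\emph{Case $\fa=\fs$, with exactly one of $j$ and $k$ in $\fs$.} This
is excluded by Lemma \ref{3.2}(2), since $\fs$ has a node in
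$\Si_P\subset\Si_R\setminus\Th$.

\emph{Case $\fa=\fs$, with both $j$ and $k$ in $\fs$.} By Lemma
\ref{3.2}(1), $\mu$ is in the table, and
$f(\mu)=t(\deg\mu-\sum_{i\in I}a_i)$. At most one of $j$ and $k$ lies
in $I$, and the other nodes of $I$ have $a_i\leq-1$. So $f(\mu)\geq0$
unless $a_i\geq2$ for some $i\in I$. By the table, this means that
$i=j$ is adjacent to $k\in\Si_P$. Since $\Th\neq\{j\}$, $j$ is not an
end node. Hence, up to a diagram automorphism, $\mu=\mu_{21}$ in type
$A$ or $C$, and $a_j=2$. If $I\neq\{j\}$, then
$\sum_{i\in I}a_i\leq1$ and we are done. If $I=\{j\}$, then by Lemma
\ref{3.1}(2) we are in type $C_\ell$ with $\Th=\{2,\dots,\ell\}$, and
$f(\mu)=t$.
\end{proof}

By \cite[Theorems 2.7 and 3.3(2)]{Cap}, the geometry is locally the
correspondence space of a geometry of type $(G,P)$ if and only if
$\ka_H$ has values in the $\fb$--submodule
$\La^2\fp_+\otimes\fg$. So both questions from the introduction can
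now be decided by looking at two roots.

\begin{kor*}
Let $R\subset P$. A regular normal geometry of type $(G,R)$ has local
twistor spaces if and only if, for each occurring component
$(j,k,\fa)$, at least one of $\al_j$ and $\si_j\al_k$ is a root of
$\fp_+$. It descends to sufficiently small twistor spaces if and only
if, for each occurring component, both are roots of $\fp_+$.
\end{kor*}

\subsection{Arbitrary pairs of parabolics}\label{3.4}
If $R$ is not contained in $P$, the geometry on $\cC M$ is normal but
need not be regular, so Theorem \ref{3.3} does not apply to it. In the
following theorem, $\fg$ may be a complex simple Lie algebra viewed as
a real one.

\begin{thm*}
Let $\fg$ be simple, and let $R$ and $P$ be any parabolic subgroups
with parabolic intersection. For a regular normal parabolic geometry
of type $(G,R)$ on $M$, the distribution $E$ on $\cC M$ is integrable
if and only if {\rm(L)} and {\rm(Q)} hold. If
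$\fp\cap\fg_-\not\subset\fg_{-1}$, then {\rm(L)} alone is sufficient.
\end{thm*}
\begin{proof}
By Proposition \ref{2.5} it remains to prove the last statement. So
assume (L), and let $\Th$ be a deep component. Suppose first that the
complexification of $\fg$ is simple. We claim that one of the
following holds.
\begin{itemize}
\item[(a)] There is an $r\in\Si_P$ such that $a_r>0$ for all
admissible weights.
\item[(b)] We have $\sum_{i\in\Si_P}a_i\geq0$ for all admissible
weights.
\end{itemize}
By Lemma \ref{2.3}, the respective inequality then holds for all
weights of $\K$. On the other hand, the weights of
$L(\La^2\fn,\fg/\fp)$ have the form $\al+\al'-\gamma$, with roots
$\al,\al'$ of $\fp_0$ and a root $\gamma$ of $\fp_+$, and they violate
both inequalities. So the claim implies $\pi(\K)=0$.

By Lemma \ref{3.2}(1), all admissible weights are in the table of
Lemma \ref{3.1}. If there are none, the claim is trivial. Next,
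\emph{if $\mu_{12}$ is admissible, then $1\in\Si_P$}. Indeed,
otherwise $2\in\Si_P$, so $\Th\subset\{3,\dots,\ell\}$ and
$\deg\mu_{12}\leq2-\sum_{i\in I}m_i\leq0$. Consequently, (a) holds
whenever the admissible weights are among $\mu_{12}$ and $\mu_{21}$:
take $r=1$ if $1\in\Si_P$, and $r=2$ otherwise. The same applies to
their images under a fixed diagram automorphism. This leaves the types
$B_3$, $D_4$ and $A_\ell$.

In type $B_3$, suppose that $\mu_{32}$ is admissible. Since $\Th$ has
two nodes, we get $\Si_P=\{3\}$. So $\mu_{12}$ is not admissible, and
(a) holds with $r=3$.

In type $D_4$, suppose that two weights are admissible, say $\mu_{12}$
and $\mu_{32}$. Then $1,3\in\Si_P$, so $\Th=I=\{2,4\}$. But then
$\mu_{12}+\mu_{32}=(1,0,1,-2)$ has degree at most zero, which is
impossible.

In type $A_\ell$, the set $I$ has at least two elements. Suppose that
$\mu_{1\ell}$ is admissible, say with $\ell\in\Si_P$. Positivity of
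its degree forces $1\in I$. So $1,2\in\Th$, and neither $\mu_{12}$ nor
$\mu_{21}$ is admissible. The three other weights have $a_\ell>0$,
which gives (a). There remains the case that one of $\mu_{12}$,
$\mu_{21}$ and one of $\mu_{\ell,\ell-1}$, $\mu_{\ell-1,\ell}$ are
admissible. Then $\Th\subset\{2,\dots,\ell-1\}$ and $\ell\geq4$. The
sum of the two weights has degree at least two, and up to reflection
it is one of
$$
(1,-1,-2,\dots,-2,-1,1),\quad(1,-1,-2,\dots,-2,1,0),\quad
(0,1,-2,\dots,-2,1,0).
$$
Since $I$ contains two interior nodes, the first two have degree at
most one, and the third forces $I=\{2,\ell-1\}$. Hence
$\Th=\{2,\dots,\ell-1\}$ and $\Si_P=\{1,\ell\}$. All five weights of
type $A_\ell$ satisfy $a_1+a_\ell\geq0$, so (b) holds. This proves the
claim.

Now suppose that the complexification of $\fg$ is not simple. Then it
is a sum $\fs\oplus\bar\fs$, and conjugation identifies the two Dynkin
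diagrams together with the sets $\Si_R$ and $\Si_P$. We show that for
an admissible component $(j,k,\fs)$ both nodes belong to $\fs$. If
exactly one does, then $j,k\in\Si_R$, while
$\Si_R\cap\Si_P=\emptyset$ by Lemma \ref{3.2}(2). This contradicts
admissibility. If both belong to $\bar\fs$, then positivity of the
degree gives
$\deg\si_j\al_k\geq\deg\la_\fs=\deg\la_{\bar\fs}$. So the root
$\al_k+c\al_j$ has the same coefficients as $\la_{\bar\fs}$ at all
nodes of $\Si_R$. The conjugate $\bar\Th$ of $\Th$ contains at most
one of $j$ and $k$. Hence $\bar\Th\cap\Si_R=\{j\}$, $k\notin\bar\Th$
and $c=m_j\geq m_j^{\bar\Th}\geq2$. This contradicts Lemma
\ref{3.1}(2).

The same holds for $\bar\fs$, so the claim above applies to each ideal
separately. We conclude as before, using $a_r+a_{\bar r}$ in case (a).
\end{proof}

\subsection*{Remark}
Condition (L) is also sufficient if the complexification of $\fg$ is
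simple, $\Si_P=\{r\}$, and $m_r\leq n_r+1$. Indeed, then
\eqref{coeff} shows that (b) holds. This covers all $P$ with abelian
nilradical. We do not attempt to list all pairs for which (Q) follows
from (L).

\section{Examples}\label{4}

The following examples show that the quadratic condition, simplicity
in Theorem \ref{3.4}, and regularity are all needed. We write $E_{ab}$
for elementary matrices. A $\fg$--valued one--form on a manifold $M$
which induces isomorphisms $T_xM\to\fg/\fr$ extends equivariantly to a
Cartan connection on $M\times R$, and we describe some geometries in
this way.

\section*{Almost Grassmannian structures}

\subsection{}\label{4.1}
Let $G=SL(6,\R)$ and $\Si_R=\{3\}$. Then $\fg_-=\fg_{-1}$ is the lower
left block $\R^{3*}\otimes\R^3$. We denote the standard bases of the
two factors by $\ep^i$ and $f_i$. The harmonic components are
$\mu_{32}=(-1,0,1,-1,-1)$ and $\mu_{34}=(-1,-1,1,0,-1)$, so
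$\ka_H=\tau$. An almost Grassmannian structure of type $(3,3)$
determines a regular normal geometry of type $(G,R)$, and $\tau$ is
the harmonic part of the torsion of any connection preserving the
structure, see \cite[Section 4.1]{book}. Let $P$ and $P'$ be given by
$\Si_P=\{1,2\}$ and $\Si_{P'}=\{2\}$. For both of them,
$\fn=\ep^3\otimes\R^3$.

\begin{prop*}
There is an almost Grassmannian structure of type $(3,3)$ which
satisfies {\rm(L)} but not {\rm(Q)} for $P$. In particular, it has no
twistor space for $P$.
\end{prop*}
\begin{proof}
Let $U$ be the span of $\ep^1$ and $\ep^2$. Define $H,N\in
\mathfrak{sl}(U)$ by $H\ep^1=\ep^1$, $H\ep^2=-\ep^2$, $N\ep^1=0$ and
$N\ep^2=\ep^1$. For $x\in\R^3$ define an endomorphism $S_x$ of
$U\otimes\R^3$ by
$$
S_x(v\otimes y)=x_1y_1\,Hv\otimes f_2+x_2y_2\,Nv\otimes f_1 .
$$
This expression is symmetric in $x$ and $y$. Let $M$ be a small
neighborhood of zero in $\R^3\times(U\otimes\R^3)$, and denote the
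first coordinate by $z$. We define the structure by the frame
$X\mapsto\xi_X$, $X\in\fg_{-1}$, given by
$$
\xi_{\ep^3\otimes x}=(x,0),\qquad \xi_W=(0,(1+S_z)W)
\quad\text{for $W\in U\otimes\R^3$.}
$$
Then $[\xi_X,\xi_Y]=\xi_{s(X,Y)}$, where $s(\ep^3\otimes x,W)=
(1+S_z)^{-1}S_xW$, and $s$ vanishes on two elements of
$\ep^3\otimes\R^3$ and on two elements of $U\otimes\R^3$. The
connection for which the frame is parallel has torsion $-s$.

By the symmetry of $S$, we have $s(a\otimes x,a\otimes y)=0$ for all
$a\in\R^{3*}$ and $x,y\in\R^3$. This condition defines a submodule for
the Levi factor of $R$, so it holds for $\tau$ in all frames. This
proves (L), and it shows that only $\mu_{32}$ occurs.

At $z=0$, each $s(X,\ )$ is a sum of tensor products of a tracefree
endomorphism of $\R^{3*}$ with a tracefree endomorphism of $\R^3$. So
$\tr(\ad(A)\circ s(X,\ ))=0$ for all $A\in\fg_0$, and
$\partial^*s=0$ by \eqref{codiff} and \eqref{trace}. Since $\LL^3$ has
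no elements of degree one, $s$ is harmonic and $\tau=-s$ at $z=0$. For
$X=\ep^3\otimes f_1$ and $Y=\ep^3\otimes f_2$, the commutator
$[\tau_X,\tau_Y]$ vanishes on $\fn$. On $U\otimes\R^3$ it equals
$$
[S_{f_1},S_{f_2}]=N\otimes\operatorname{diag}(1,1,0).
$$
The element $A=E_{12}\in\fp_+\cap\fg_0$ maps $\ep^1\otimes y$ to
$-\ep^2\otimes y$ and annihilates $\ep^2\otimes y$ and $\ep^3\otimes
y$. Thus $\tr(\ad(A)\circ[\tau_X,\tau_Y])=-2$.
\end{proof}

\subsection*{Remarks}
(1) Regularity is needed in Theorem \ref{3.3}. The correspondence
space of this example for $Q=R\cap P\subset P$ is normal by
\cite[Proposition 2.4]{Cap}, and it has the same space $\K$. If a
lowest weight vector \eqref{lw} for $Q$ lies in
$\K\subset\La^2\fg_+\otimes\fg$, then it is one for $R$, too. So again
only $\mu_{32}$ occurs and (L) holds, but $E$ is not integrable.

\noindent
(2) Integrability does not imply vanishing of the relative curvature
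of \cite{CSo}, i.e.\ of the induced map
$\La^2\fn\to\fp'/\fp'_+$. Consider the correspondence space of the
example for $R\cap P'\subset P'$. The weight $\mu_{32}$ has $a_2=0$
and $a_3=1$. By Lemma \ref{2.3}, all weights of $\K$ have $a_2\geq0$
and $a_2+a_3>0$. So this geometry is regular and normal, its
distribution for $P'$ is integrable, and it satisfies (L). But
$\ka(\fn,\fn)$ is not always contained in $\fp$, and
$\fp\supset\fp'_+$.

\section*{A non--simple Lie algebra}

\subsection{}\label{4.2}
Let $G=SL(4,\R)\times SO(3,2)$ and write $\fg=\fg'\oplus\fg''$. We
denote the nodes of $\fg'$ by $1,2,3$ and those of $\fg''$ by
$\bar1,\bar2$. Take $\Si_R=\{1,2,\bar1\}$ and
$\Si_P=\{3,\bar1,\bar2\}$.

\begin{prop*}
There is no subset $\mathbb S\subset\ker\square$ such that, for all
regular normal geometries of type $(G,R)$, the distribution $E$ is
integrable if and only if $\ka_H$ has values in $\mathbb S$.
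\end{prop*}
\begin{proof}
Let $\tilde R\supset R$ be given by $\{1,\bar1\}$. In this proof,
lower indices on $\fg'$ and $\fg''$ refer to the $|1|$--grading of
$\tilde R$. Thus $\fg'_{-1}=\R^3$, $\fg''_{-1}=V=\R^{2,1}$ and
$\fg''_0=\mathfrak{co}(V)$. Write
$\mathfrak{gl}(V)=\mathfrak{co}(V)\oplus\fm$, where $\fm$ consists of
the tracefree symmetric maps. For a smooth map $F:\R^3\to GL(V)$,
decompose $F^{-1}dF=\Gamma+T$ accordingly. The form
$dz+F^{-1}dw+\Gamma$ on $\R^3\times V\ni(z,w)$ defines a geometry of
type $(G,\tilde R)$. By the Maurer--Cartan equation for $F^{-1}dF$,
its curvature along the canonical section is
$$
\ka(X,Y)=-[T(X),T(Y)],\qquad\ka(X,W)=-T(X)W,\qquad\ka(W,W')=0
$$
for $X,Y\in\R^3$ and $W,W'\in V$. The values of $\ka$ commute with
$\fg'$, and $\fm$ is orthogonal to $\mathfrak{co}(V)$. So the geometry
is normal by \eqref{codiff} and \eqref{trace}. Hence its
correspondence space for $R$ is normal. In all frames, $\ka$ has
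values in
$$
(\fg'_1\wedge\fg''_1)\otimes\fg''\ \oplus\
\La^2\fg'_1\otimes(\fg''_0\oplus\fg''_1).
$$
This space has positive degree for $R$, so the correspondence space is
regular. The only vector \eqref{lw} for $R$ which it contains is the
one for $(1,\bar1,\fg'')$, of degree one. Therefore $\ka_H=\tau$, and
each value of $\ka_H$ is determined by the element $\tau_{X_1}|_V$ of
$\fm$, where $X_1=E_{21}$.

For $F=\exp(z_1\eta)$ with $\eta\in\fm$, the curvature vanishes on
$\fg'\times\fg'$ in all frames. Since $\fn\subset\fg'$, the
distribution $E$ is integrable. Along the canonical section
$\tau_{X_1}|_V=-\eta$. So a set $\mathbb S$ as in the statement
contains all values of $\ka_H$ which can arise for any $F$.

On the other hand, $[\fm,\fm]=\mathfrak{so}(V)\not\subset\fp$, so
there are $\eta_1,\eta_2\in\fm$ with $[\eta_1,\eta_2]\notin\fp$. For
$F=\exp(z_1\eta_1)\exp(z_2\eta_2)$ we get
$\ka(E_{21},E_{31})=-[\eta_1,\eta_2]$ at $z=0$. Since $E_{21}$ and
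$E_{31}$ lie in $\fp$, the distribution $E$ is not integrable.
\end{proof}

\section*{A non--regular geometry}

\subsection{}\label{4.3}
Let $G=SL(5,\R)$ and $\Si_R=\{1,2,3\}$, so the diagonal blocks have
sizes $1$, $1$, $1$ and $2$.

\begin{prop*}
There is a normal parabolic geometry of type $(G,R)$ with $\ka_H=0$,
which is not locally a correspondence space for any $P\supsetneq R$.
\end{prop*}
\begin{proof}
We use the trace form instead of the Killing form, which does not
change $\im\partial^*$. With sums over $d\in\{4,5\}$, put
$\chi=\sum E_{12}\wedge E_{23}\wedge E_{3d}\otimes E_{d1}$ and
\begin{align*}
\beta_1&=E_{12}\wedge E_{23}\otimes E_{31},&
\beta_2&=\textstyle\sum E_{13}\wedge E_{3d}\otimes E_{d1},\\
\beta_3&=\textstyle\sum E_{23}\wedge E_{3d}\otimes E_{d2},&
\beta_4&=\textstyle\sum E_{12}\wedge E_{2d}\otimes E_{d1}.
\end{align*}
The bracket of $\fg_-$ is $-(\beta_1+\beta_2+\beta_3+\beta_4)$, and
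the formula in \ref{2.2} gives
$\partial^*\chi=-2\beta_1-\beta_2+\beta_3+\beta_4$. Define
$$
[\ ,\ ]'=[\ ,\ ]-5\,\partial^*\chi=9\beta_1+4\beta_2-6\beta_3-6\beta_4 .
$$
The Jacobi identity for $[\ ,\ ]'$ has to be checked only on the
triples $E_{21},E_{32},E_{d3}$, where it reads as $9\cdot4=6\cdot6$.
So there is a Lie group with Lie algebra $(\fg_-,[\ ,\ ]')$. Its
Maurer--Cartan form, viewed as a $\fg$--valued form, defines a
geometry of type $(G,R)$. The curvature along the canonical section is
$[\ ,\ ]-[\ ,\ ]'=5\,\partial^*\chi$. By equivariancy, $\ka$ has
values in $\im\partial^*$, so the geometry is normal and $\ka_H=0$.

Any $\fp\supsetneq\fr$ contains one of $E_{21}$, $E_{32}$ and
$E_{43}$, and each of these inserts nontrivially into
$\partial^*\chi$. By \cite[Proposition 2.4]{Cap}, this is impossible
for a correspondence space.
\end{proof}

\end{document}
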